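# A telescoping norm for self-consistent transfer operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two principal theorems of Galatolo's theory of self-consistent transfer operators: exponential convergence to equilibrium at weak coupling, and existence of an invariant measure at arbitrary coupling. For the first we write down an explicit norm in which a single application of the nonlinear operator contracts the distance to equilibrium. The proof uses only the triangle inequality and a telescoping sum. It needs fewer hypotheses than the original and gives explicit constants. The second theorem is reduced to one Lipschitz estimate and Brouwer's theorem.

## 1. Introduction

A self-consistent transfer operator is a nonlinear map $\mathcal L_\delta\nu=L_{\delta,\nu}\nu$ on probability measures. Here each $L_{\delta,\nu}$ is a linear Markov operator and $\delta$ is a coupling strength. Such maps describe dynamical systems with mean-field coupling. Galatolo [G] developed an abstract theory whose principal results are:

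- **Exponential convergence** [G, Theorem 6]. For small $\delta$, a regular invariant measure attracts all regular probability measures exponentially fast in the strong norm.
- **Existence** [G, Theorem 3]. A regular invariant measure exists, with no restriction on $\delta$.

We prove both in full, as Theorems 1 and 2. The other abstract theorems of [G], on uniqueness, statistical stability and linear response, already have short proofs, and we do not revisit them. Numbering refers to the arXiv version of [G].

### Previous results

Exponential convergence for weakly coupled expanding maps goes back to Keller [K]; see also [BKST, ST]. To my knowledge, the proofs in [G] are the only ones at the generality considered here.

The convergence proof in [G] has five stages:

1. a Lasota–Yorke inequality for sequential compositions (Lemma 7);
2. a comparison of these compositions with powers of the uncoupled operator (Lemma 8);
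3. an analysis of the leading eigenvector of a $2\times2$ matrix, following [GNS], which gives a $\delta$-dependent norm contracted by long compositions (Proposition 9 and Lemma 10);
4. an induction, using bounds in a third norm, that compares the composition along an orbit with powers of the operator at equilibrium;
5. a further induction that bounds the intermediate points of the orbit.

Later work also proceeds through long compositions. Bahsoun, Liverani and Sélley [BLS] treat coupled Anosov maps by showing that a high iterate contracts a set bounded in a stronger norm. Castorrini, Galatolo and Tanzi [CGT] give an abstract criterion that also applies at strong coupling, but it assumes differentiability and gives local convergence. Versions of the linear part, stages 1–3, appear in the appendices of [CGT, GF].

Existence is proved in [G] by applying Brouwer's theorem to finite-rank approximations. In related settings one can instead apply Kakutani's theorem to the sets of invariant measures of the linear operators [N, BSY]. Under the hypotheses of [G], that route would first require showing that these sets are nonempty.

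### What is new

The main contribution is to replace all five stages by a one-step estimate in the norm

$$
\|v\|_*=\|v\|_s+B\sum_{j=0}^{N-1}\|L_0^jv\|_w .
$$

Here $L_0$ is the uncoupled operator and $B$ is the constant in the Lasota–Yorke inequality $\|Lv\|_s\le\lambda\|v\|_s+B\|v\|_w$. Applying $L_0$ shifts the sum and removes its first term $B\|v\|_w$. This cancels exactly the term that prevents the Lasota–Yorke inequality from being a contraction.

The proof never estimates a composition of different operators, and it uses no spectral theory or compactness. It also improves the theorem:

- The operators need not be bounded on the strongest space $B_{ss}$.
- The initial measure need not belong to $B_{ss}$.
- The admissible coupling is explicit and of order $1/N$, where $N$ is a mixing time of $L_0$. The threshold obtained in [G] is exponentially small in the square of the length of the compositions used there.

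For existence we keep Galatolo's finite-rank approximation, and the gain is more modest. One inequality replaces the separate continuity and limit computations, and total boundedness replaces the diagonal construction. The uniform bounds on the projections turn out to be unnecessary.

Adapting a norm to the dynamics is a classical idea. The closest models I know are the norms of Gualdani, Mischler and Mouhot [GMM, Proposition 5.15] and of Gervais and Lods [GL], which add a time integral along a semigroup already known to decay exponentially. Hairer and Mattingly's proof of Harris' theorem [HM] is in the same spirit. Our sum is finite, so no decay rate has to be established first.

## 2. Setting

We use the setting of [G]. Let $X$ be a compact metric space. Let $B_s\subset B_w$ be normed spaces of finite signed Borel measures on $X$, with $\|\cdot\|_w\le\|\cdot\|_s$. Write $P_s$ and $P_w$ for the sets of probability measures in these spaces, and put

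$$V_s=\{v\in B_s: v(X)=0\}.$$

We assume that $P_s\neq\emptyset$ and that $P_w$ is complete for $\|\cdot\|_w$. Topological terms refer to $\|\cdot\|_w$ unless stated otherwise.

A *Markov operator* is a linear operator that preserves positivity and total mass. For each $\delta$ under consideration and each $\nu\in P_w$, let $L_{\delta,\nu}$ be a Markov operator on $B_w$ that preserves $B_s$. We assume that, for some $M$ independent of $\nu$,

$$\|L_{\delta,\nu}\|_{B_w\to B_w}\le M,\qquad \|L_{\delta,\nu}\|_{B_s\to B_s}\le M.$$

The map $\mathcal L_\delta\nu=L_{\delta,\nu}\nu$ then preserves both $P_w$ and $P_s$.

When $\delta$ is fixed we write $L_\nu$ and $\mathcal L$. Both proofs use the identity

$$
\mathcal L\nu-\mathcal L\mu=L_\nu(\nu-\mu)+(L_\nu-L_\mu)\mu. \tag{1}
$$

## 3. Exponential convergence

Let $B_{ss}\subset B_s$ be a third normed space, with $\|\cdot\|_s\le\|\cdot\|_{ss}$, and let $P_{ss}=P_w\cap B_{ss}$. As in [G], assume that

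$$Q:=\sup_{\nu\in P_w}\|\nu\|_w<\infty.$$

Assume also that there are $\hat\delta>0$, $0\le\lambda<1$, $B\ge0$ and $K\ge1$ such that the following hold for all $0\le\delta\le\hat\delta$, $\mu,\nu\in P_w$, $f\in B_s$ and $g\in B_{ss}$.

**(Con1)** $\|L_{\delta,\nu}f\|_w\le\|f\|_w$ and $\|L_{\delta,\nu}f\|_s\le\lambda\|f\|_s+B\|f\|_w$.

**(Con2)** The operator $L_0:=L_{0,\nu}$ on $B_s$ does not depend on $\nu$, and

$$
\begin{aligned}
\|(L_{\delta,\nu}-L_0)f\|_w&\le\delta K\|\nu\|_w\|f\|_s,\\
\|(L_{\delta,\nu}-L_{\delta,\mu})g\|_s&\le\delta K\|\nu-\mu\|_w\|g\|_{ss}.
\end{aligned}
$$

**(Con3)** There are $a_n\ge0$ with $a_n\to0$ such that $\|L_0^nv\|_w\le a_n\|v\|_s$ for all $v\in V_s$.

In [G], (Con2) includes one more inequality, which we do not need.

**Theorem 1.** *Let $R>0$. Choose $N\ge1$ such that $\eta:=1-\lambda-Ba_N>0$, and set*

$$
A=1+BN,\qquad \theta=1-\frac{\eta}{2A},\qquad \delta_*=\frac{\eta}{2AK(Q+R)}.
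$$

*Let $0\le\delta\le\min(\hat\delta,\delta_*)$, and let $\mu\in P_{ss}$ satisfy $\mathcal L_\delta\mu=\mu$ and $\|\mu\|_{ss}\le R$. Then*

$$
\|\mathcal L_\delta^n\nu-\mu\|_s\le A\,\theta^n\,\|\nu-\mu\|_s\qquad\text{for all }\nu\in P_s,\ n\ge0.
$$

*Proof.* Define two norms on $B_s$ by

$$
q(f)=\sum_{j=0}^{N-1}\|L_0^jf\|_w,\qquad \|f\|_*=\|f\|_s+B\,q(f).
$$

By the first part of (Con1),

$$
q(f)\le N\|f\|_w,\qquad \|f\|_s\le\|f\|_*\le A\|f\|_s. \tag{2}
$$

Let $\nu\in P_w$ and $v\in V_s$. Shifting the sum gives

$$q(L_0v)=q(v)-\|v\|_w+\|L_0^Nv\|_w.$$

Hence, by (2), (Con2) and (Con3),

$$
\begin{aligned}
q(L_\nu v)&\le q(L_0v)+N\|(L_\nu-L_0)v\|_w\\
&\le q(v)-\|v\|_w+(a_N+\delta NKQ)\|v\|_s .
\end{aligned}
$$

Multiply by $B$ and add the inequality $\|L_\nu v\|_s\le\lambda\|v\|_s+B\|v\|_w$. The terms $B\|v\|_w$ cancel. Since $BN\le A$, we obtain

$$
\|L_\nu v\|_*\le\|v\|_*-(\eta-\delta AKQ)\|v\|_s. \tag{3}
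$$

Also, by (2) and (Con2),

$$
\|(L_\nu-L_\mu)\mu\|_*\le\delta AKR\,\|\nu-\mu\|_w. \tag{4}
$$

Now take $\nu\in P_s$ and $v=\nu-\mu\in V_s$. Insert (3) and (4) into (1), and use $\mathcal L\mu=\mu$, $\delta\le\delta_*$ and (2):

$$
\begin{aligned}
\|\mathcal L\nu-\mu\|_*&\le\|v\|_*-\bigl(\eta-\delta AK(Q+R)\bigr)\|v\|_s\\
&\le\|v\|_*-\tfrac{\eta}{2}\|v\|_s\\
&\le\theta\,\|\nu-\mu\|_* .
\end{aligned}
$$

Since $\mathcal L$ preserves $P_s$, we may iterate this inequality. The result follows from (2). ∎

**Recovering Theorem 6 of [G].** That theorem assumes, in addition, that the operators are uniformly bounded on $B_{ss}$. It also assumes invariant measures $\mu_\delta\in P_{ss}$ with $\sup_{\delta\le\hat\delta}\|\mu_\delta\|_{ss}<\infty$. It asserts that there are $\bar\delta\in(0,\hat\delta)$ and constants $C,\gamma$ such that

$$
\|\mathcal L_\delta^n\nu-\mu_\delta\|_s\le Ce^{-\gamma n}\|\nu-\mu_\delta\|_s
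$$

for all $0<\delta<\bar\delta$, $\nu\in P_{ss}$ and $n\geq 0$. This follows from Theorem 1 with

$$
R=\sup_{\delta\le\hat\delta}\|\mu_\delta\|_{ss},\qquad \bar\delta=\min(\hat\delta/2,\delta_*),\qquad C=A,\qquad \gamma=-\log\theta>0 .
$$

None of these constants depends on $\delta$ or $\nu$.

## 4. Existence at arbitrary coupling

In this section we assume only the setting of Section 2, and $\delta\ge0$ is arbitrary and fixed.

**Theorem 2.** *Let $\pi_n$ be continuous finite-rank Markov projections on $B_w$, with ranges in $B_s$. Suppose that, for some sequence $\varepsilon_n\to0$,*

$$\|f-\pi_nf\|_w\le\varepsilon_n\|f\|_s\qquad(f\in B_s).$$

*Let $M_1,K_1\ge0$ and put $S=\{f\in P_s:\|f\|_s\le M_1\}$. Suppose that for all $\mu,\nu\in P_w$ and all $n$:*

- **(Exi1)** *every fixed point of $L_\nu$ in $P_w$ lies in $S$;*
- **(Exi1.b)** *every fixed point of $\pi_nL_{\pi_n\nu}\pi_n$ in $P_w$ lies in $S$;*
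- **(Exi2)** $\|L_\nu-L_\mu\|_{B_s\to B_w}\le\delta K_1\|\nu-\mu\|_w$.

*Then there is $\mu\in P_s$ with $\mathcal L\mu=\mu$ and $\|\mu\|_s\le M_1$.*

This contains Theorem 3 of [G], which further assumes that the $\pi_n$ are uniformly bounded on $B_w$ and on $B_s$, and that each $\pi_n(P_w)$ is bounded in $B_s$.

We use Brouwer's theorem in its usual form: a continuous self-map of a nonempty compact convex subset of a finite-dimensional normed space has a fixed point.

*Proof.* By (1) and (Exi2),

$$
\|\mathcal L\nu-\mathcal Lf\|_w\le(M+\delta K_1\|f\|_s)\,\|\nu-f\|_w\qquad(\nu\in P_w,\ f\in P_s). \tag{5}
$$

The set $C_n=\pi_n(P_w)=P_w\cap\pi_n(B_w)$ is a nonempty closed convex subset of the finite-dimensional space $\pi_n(B_w)$. It is bounded in total variation, and all norms on that space are equivalent, so it is compact. For every $n$, each point of $S$ is within $\varepsilon_nM_1$ of $C_n$. Hence $S$ is totally bounded.

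Since $C_n\subset P_s$, the map $\pi_n\mathcal L:C_n\to C_n$ is continuous by (5). By Brouwer's theorem it has a fixed point $\mu_n$. As $\pi_n\mu_n=\mu_n$, (Exi1.b) gives $\mu_n\in S$. Because $P_w$ is complete, a subsequence of $(\mu_n)$ converges to some $\mu\in P_w$. Along this subsequence, (5) with $f=\mu_n$ gives

$$
\begin{aligned}
\|\mathcal L\mu-\mu_n\|_w&\le\|\mathcal L\mu-\mathcal L\mu_n\|_w+\|\mathcal L\mu_n-\pi_n\mathcal L\mu_n\|_w\\
&\le(M+\delta K_1M_1)\|\mu-\mu_n\|_w+\varepsilon_nMM_1\longrightarrow0 .
\end{aligned}
$$

Thus $L_\mu\mu=\mu$, and (Exi1) gives $\mu\in S$. ∎

**Remark.** Theorem 2 in turn implies Brouwer's theorem, so its one nontrivial ingredient cannot be avoided. Take $X$ finite, both norms equal to total variation, and $\pi_n=I$. For a Lipschitz self-map $F$ of the simplex $P_w$, put $L_\nu f=f(X)F(\nu)$. All the hypotheses hold with $\delta=1$, and $\mathcal L=F$. So $F$ has a fixed point, and the continuous case follows by uniform approximation.

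## 5. Two by-products of the method

Nothing in this section is needed for Theorems 1 and 2.

### 5.1. The one-step hypothesis can be removed

Bahsoun, Liverani and Sélley [BLS, Section 2] point out that (Con1) is restrictive for hyperbolic systems, where one naturally has a Lasota–Yorke inequality for iterates. A second telescoping sum handles inequalities of that form.

**Proposition 3.** *Replace (Con1) by the following assumption. There is $D\ge1$ such that, for each $0\le\delta\le\hat\delta$, every product $W=L_{\delta,\nu_j}\cdots L_{\delta,\nu_1}$ with $\nu_i\in P_w$ satisfies*

$$
\|Wf\|_w\le D\|f\|_w,\qquad\|Wf\|_s\le D\lambda^j\|f\|_s+B\|f\|_w\qquad(f\in B_s).
$$

*Choose $m,N\ge1$ with $D\lambda^m\le\frac12$ and $Ba_N<\frac12$. Then Theorem 1 holds with*

$$\eta=\tfrac12-Ba_N,\qquad A=m(D+B)+BND,$$

*and the same formulas for $\theta$ and $\delta_*$.*

*Proof.* Fix $\delta$. Let $p_j(f)$ be the supremum of $\|Wf\|_s$ over products with $j$ factors, with $p_0(f)=\|f\|_s$. Then $p=p_0+\dots+p_{m-1}$ is a norm, and

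$$\|f\|_s\le p(f)\le m(D+B)\|f\|_s.$$

Since $p_j(L_\nu f)\le p_{j+1}(f)$, we have

$$
p(L_\nu f)\le p(f)-\|f\|_s+p_m(f)\le p(f)-\tfrac12\|f\|_s+B\|f\|_w .
$$

Define $q$ as before. Now $q(f)\le ND\|f\|_w$, so for $v\in V_s$,

$$
q(L_\nu v)\le q(v)-\|v\|_w+(a_N+\delta NDKQ)\|v\|_s .
$$

The norm $\|\cdot\|_*=p+Bq$ therefore lies between $\|\cdot\|_s$ and $A\|\cdot\|_s$, and satisfies (3) and (4). The rest of the proof of Theorem 1 is unchanged. ∎

### 5.2. Initial measures of low regularity

**Proposition 4.** *Under the hypotheses of Theorem 1, $\|\mathcal L^n\nu-\mu\|_w\to0$ for every $\nu$ in the closure of $P_s$ in $P_w$. In particular, $\mu$ is the only invariant measure in this closure.*

For $B_w=L^1$ and $B_s=W^{1,1}$ on the circle, this covers every initial probability density.

*Proof.* Let $\varepsilon>0$ and choose $\nu'\in P_s$ with $\|\nu-\nu'\|_w\le\varepsilon$. Put

$$\nu_n=\mathcal L^n\nu,\qquad b_0=\nu-\nu',\qquad b_{n+1}=L_{\nu_n}b_n.$$

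By continuity, each $L_{\nu_n}$ preserves the closure of $B_s$ and does not increase $\|\cdot\|_w$ there. Hence $\|b_n\|_w\le\varepsilon$.

Let $g_n=\nu_n-\mu-b_n$. Then $g_0=\nu'-\mu$, and (1) gives

$$g_{n+1}=L_{\nu_n}g_n+(L_{\nu_n}-L_\mu)\mu.$$

So $g_n\in V_s$ for all $n$. Since $\|\nu_n-\mu\|_w\le\|g_n\|_s+\varepsilon$, inequalities (3) and (4) give

$$
\|g_{n+1}\|_*\le\theta\|g_n\|_*+\delta AKR\,\varepsilon .
$$

Finally, $\delta AKR\le\eta/2=A(1-\theta)$, so $\|g_n\|_*\le\theta^n\|g_0\|_*+A\varepsilon$. Thus $\limsup_n\|\nu_n-\mu\|_w\le(A+1)\varepsilon$, and $\varepsilon$ was arbitrary. ∎
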